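# Graphs in which isomorphisms between connected subgraphs extend to endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lockett classified the finite graphs in which every homomorphism from a connected induced subgraph extends to an endomorphism. We classify the finite connected graphs under the much weaker hypothesis that *isomorphisms* between connected induced subgraphs extend. We deduce a classification of the finite IH graphs. We also classify all finite C-MH graphs, and extend both this classification and Lockett's to all countable graphs outside one class of diameter two with infinite cliques.

## 1. Introduction

Graphs are simple and countable (possibly finite). Vertex sets are identified with the subgraphs they induce. Paths and cycles need not be induced unless we say so.

A graph G is **C-HH** if every homomorphism from a finite connected induced subgraph into G extends to an endomorphism of G. It is **C-MH** if this holds for injective homomorphisms, and **C-IH** if it holds for isomorphisms between finite connected induced subgraphs. It is **C-II** if these isomorphisms extend to automorphisms. Thus

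C-HH ⊆ C-MH ⊆ C-IH and C-II ⊆ C-IH.

Dropping the word "connected" defines the classes HH, MH, IH and II.

### Previous results

Gardiner [G2] proved that the finite connected C-II graphs are the following:

- complete graphs, regular complete multipartite graphs and cycles;
- the rook's graphs K_n□K_n = L(K_{n,n});
- the *crowns* Cr_k, obtained from K_{k,k} by deleting a perfect matching (k ≥ 3);
- the Petersen graph and the 5-regular Clebsch graph.

Gray and Macpherson [GM] extended this to countable graphs. Cameron and Nešetřil [CN] classified the finite MH and HH graphs. Rusinov and Schweitzer [RS] proved that MH = HH for countable graphs. See [A] for later work on the classes without the connectivity restriction.

Lockett [L] classified the finite C-HH graphs. She left open the classification of the finite connected C-IH graphs, the finite C-MH graphs and the finite IH graphs, and proposed the countable C-HH problem. I know of no subsequent solution to any of these. We solve the first three, and the fourth outside one explicit class.

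### Terminology

A *cone* over a set S is a vertex adjacent to every vertex of S. We write N(S) for the set of cones over S, and N[v] = N(v) ∪ {v}. A *hole* is an induced cycle of length at least 4. A *diamond* is K_4 minus an edge. A *block* is a maximal clique.

A *detour* is an induced path of length at least 3 whose two ends have a cone. A graph is **DH** if it has no detour. These are the distance-hereditary graphs [BM], but we use only the definition just given.

We need the following families.

- A **full** graph is a connected bipartite graph, with at least one edge, in which every finite subset of either side has a cone.
- The **theta graph** Θ_m (2 ≤ m ≤ ω) consists of two *poles* p, q joined by m internally disjoint paths p a_i b_i q. Thus Θ_2 = Cr_3 = C_6.
- A **blow-up** of H replaces each vertex by a nonempty independent set and each edge by a complete bipartite graph. Replacing each vertex instead by a clique of size s gives **H[K_s]**.
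- A **multiclaw** (Lockett's "generalised multiclaw") is a finite join K_m ∗ U_1 ∗ … ∗ U_l, where m, l ≥ 0 and each U_i is a disjoint union of at least two copies of K_k. The number k is the same for all i.
- For n > 2s ≥ 2, an **(n,s)-tree** is a finite connected graph with the following properties. All blocks have size n. Distinct blocks meet in 0 or s vertices. The nonempty intersections, called *joints*, are pairwise equal or disjoint. The block–joint incidence graph is a tree.

The (n,1)-trees are Lockett's K_n-treelike graphs.

### New results

**Theorem A.** A finite connected graph is C-IH if and only if it is one of the following:

1. a C-II graph (Gardiner's list);
2. a multiclaw;
3. an (n,s)-tree;
4. H[K_s], where s ≥ 1 and H is a connected bipartite DH graph, a full graph, a crown, a theta graph, or a blow-up of an even cycle of length at least 6.

**Corollary B.** The finite IH graphs are the multiclaws, C_5 and K_3□K_3.

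The countable theorem needs four more terms.

- A graph is *rich* if every finite subset of every N[v] has a cone.
- A *biclique* is a finite set X ∪ Y with X, Y nonempty and every vertex of X adjacent to every vertex of Y.
- Following [L], a *PCM(k) graph* is a connected bipartite graph with sides Z, W, where 2 ≤ |Z| ≤ |W| = k, that has an injection Z → W sending each vertex to a non-neighbour. "PCM(k)-free" refers to induced subgraphs.
- A graph is *exceptional* if it contains an infinite clique and an induced path of length 3, and all its components have diameter at most 2.

A C-MH graph with an isolated vertex is edgeless, and edgeless graphs are C-HH. We therefore exclude isolated vertices.

**Theorem C.** Let G be a countable graph without isolated vertices. If G is not exceptional, then G is C-HH if and only if one of the following holds.

- **(a)** G is bipartite and DH.
- **(b)** Every component is full.
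- **(c)** For some k ≥ 3, every component is Cr_k or is full and PCM(k)-free.
- **(d)** G has no hole or induced diamond, and all blocks have the same size n, where 3 ≤ n ≤ ω.
- **(e)** G is rich and DH, and either every biclique has a cone or no induced 4-cycle has a cone.

Whether exceptional or not, G is C-MH but not C-HH if and only if one of the following holds.

- **(f)** Some component is Θ_m with m ≥ 3, and every component is a theta graph or is full and DH.
- **(g)** For some odd n ≥ 5, every component is C_n.
- **(h)** For some even n ≥ 8, at least one component is C_n. Every component not isomorphic to C_n is a bipartite DH graph in which the ends of each path of length j ≤ n−2 are at distance at most n−j.

In particular, the only countable connected graphs that are C-MH but not C-HH are C_5, the cycles C_n with n ≥ 7, and the graphs Θ_m with 3 ≤ m ≤ ω. Lockett's main theorem is the finite C-HH case of Theorem C.

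We do not list the disconnected C-IH graphs or the exceptional C-HH graphs. The latter include HH graphs such as the Rado graph.

## 2. Cones and extensions

Endomorphisms send cones to cones. Hence every C-IH graph satisfies:

> **(I)** If φ: A → B is an isomorphism between finite connected induced subgraphs and S ⊆ A has a cone, then φ(S) has a cone.

Every C-MH graph satisfies **(M)**, the same statement for injective homomorphisms φ: A → G. Applying (I) to cliques shows that all blocks have the same size.

To extend a map defined on a connected set, it suffices to extend it to the component containing that set and use the identity elsewhere. As in [L], we often proceed one vertex at a time.

**Lemma 1.** Let H be connected. Suppose that φ(N(v) ∩ A) has a cone in H′ whenever A ⊆ H is finite and connected, φ: A → H′ is a homomorphism, and v ∉ A has a neighbour in A. Then every such φ extends to a homomorphism H → H′.

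*Proof.* Enumerate H − A so that each vertex has a neighbour in A or among its predecessors. Send each vertex in turn to the cone provided. ∎

**Lemma 2.** In a DH graph, let A be finite and connected, and let v ∉ A. If S = N(v) ∩ A has at least two components, then S has a cone in A.

*Proof.* Call x ∈ A − S a *link* if it has neighbours in at least two components of S. A shortest path in A between vertices in different components of S has length 2, since otherwise it is a detour. Its middle vertex is a link.

A link x is adjacent to the whole of each component in which it has a neighbour. Otherwise that component has an edge rs with x ∼ s and x ≁ r. Taking a neighbour t of x in another component gives the detour r s x t.

Choose a link x with as many neighbours in S as possible, and suppose that x ≁ r for some r ∈ S. Choose s ∈ N(x) ∩ S and a link y adjacent to r and s. By maximality, some t ∈ S is adjacent to x but not to y. The vertices r, s, t lie in three different components. If x ∼ y, then t x y r is a detour. Otherwise t x s y r is a detour. ∎

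**Lemma 3.** Let H and H′ be connected bipartite graphs, each with an edge. Let φ: A → H′ be a homomorphism, where A ⊆ H is finite and connected. Then φ extends to H in each of the following cases:

1. H is DH;
2. H′ is full;
3. H and H′ are both Cr_k;
4. H and H′ are theta graphs and φ is injective.

*Proof.* Since A is connected, φ matches the sides of H with those of H′.

For the first three cases we use Lemma 1, with S = N(v) ∩ A. In case 1, S is a singleton or has a cone in A by Lemma 2. In case 2, φ(S) lies in one side. In case 3, φ(S) lies in one side and has at most k−1 elements. In each case φ(S) has a cone.

In case 4, any two vertices in the same side of H′ have a cone. We first define the map on the poles, respecting sides. This is immediate for a pole with at most two neighbours in A. Suppose that q ∉ A has at least three neighbours b_i in A. Then A contains p and the corresponding a_i. By injectivity, φ(p) is a pole and the vertices φ(b_i) are adjacent to the other pole, so we send q there. The remaining vertices have degree 2 and can be mapped one at a time, respecting sides. ∎

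## 3. Bipartite graphs

**Proposition 4.** For a countable connected bipartite graph H with an edge, the following are equivalent:

1. H is C-IH;
2. H satisfies (I);
3. H is DH, full, a crown, a theta graph, or a blow-up of C_n for some even n ≥ 6.

We first record how to recognise blow-ups.

**Lemma 5.** Let H be connected and contain an induced n-cycle, where n ≥ 6. Suppose that, for every induced n-cycle C, each vertex with a neighbour on C has exactly two, at distance 2 along C. Then H is a blow-up of C_n.

*Proof.* Fix C = v_0…v_{n−1}. Let V_i be the set of vertices whose neighbours on C are v_{i−1} and v_{i+1}. For x ∈ V_i, the cycle C − v_i + x is also induced. A vertex is adjacent to v_i exactly when it has precisely one neighbour on C − v_i, and the same criterion describes adjacency to x. Thus N(x) = N(v_i) = V_{i−1} ∪ V_{i+1}. Connectivity completes the proof. ∎

*Proof of Proposition 4.* We already know that 1 implies 2.

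For 3 ⇒ 1, Lemma 3 leaves only blow-ups to consider. Let φ: A → B be an isomorphism between finite connected subgraphs. If B is a single vertex or is complete bipartite, choose a complete bipartite subgraph that contains B and has an edge. Send the vertices outside A into its appropriate sides.

Otherwise, the projections of A and B to C_n are paths on at least four vertices or the whole cycle. In these graphs distinct vertices have distinct neighbourhoods. Hence φ induces an isomorphism between the projections, which extends to an automorphism σ of C_n. Send each remaining vertex of class i into class σ(i).

For 2 ⇒ 3, suppose that H is not DH. Let ℓ be the least length of a detour, so ℓ is even and at least 4. By (I), the ends of every induced path of length ℓ have a cone.

**Case ℓ ≥ 6.** By minimality, a shortest detour and a cone over its ends form an induced cycle of length n = ℓ+2. Let C = v_0…v_{n−1} be any induced n-cycle, and let x ∉ C. Since n/2 < ℓ, minimality shows that any two neighbours of x on C are at distance 2 along C. So there are at most two of them.

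Suppose that v_0 is the only one. Then x v_0 v_1 … v_{n−3} is an induced path of length ℓ, so {x, v_{n−3}} has a cone. This makes x v_0 v_{n−1} v_{n−2} v_{n−3} a detour of length 4, a contradiction. Thus Lemma 5 applies.

**Case ℓ = 4.** Now H has diameter at most 3, so any two vertices in the same side have a cone. Suppose that H is not full. As in [L], take a smallest subset X = {x_1,…,x_k} of a side that has no cone. Then k ≥ 3. Choose a cone y_i over X − x_i for each i, and put Y = {y_1,…,y_k}. Then X ∪ Y induces Cr_k. By (I), neither side of any induced Cr_k has a cone.

*Subcase k ≥ 4.* We first show that a vertex outside X ∪ Y has at most two neighbours in X ∪ Y. Otherwise, by symmetry, some outside vertex z is adjacent to y_1, y_2 and y_k. Fix y_1, y_2, x_1,…,x_{k−1} and send z to x_k. This isomorphism between connected subgraphs sends a set with cone y_k onto X, contrary to (I).

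Suppose that H ≠ X ∪ Y. By symmetry there is an outside vertex z in the side of X, with z ≁ y_{k−1}, y_k. Let w be a cone over the (k−1)-set {z, x_1,…,x_{k−2}}. Then w ∉ Y. Hence k = 4 and N(w) ∩ X = {x_1, x_2}.

Let u be a cone over {w, y_1, y_2}. Then u ∉ X, so N(u) ∩ Y = {y_1, y_2}. The map

(x_2, y_3, x_4, y_2, x_3, u) ↦ (x_1, w, x_2, y_1, x_3, x_4)

is an isomorphism of induced trees. It sends {x_2, x_4, x_3, u}, which has the cone y_1, onto X. This contradiction shows that H = Cr_k.

*Subcase k = 3.* By (I):

> (∗) If p_0…p_4 is an induced path, then {p_0, p_2, p_4} has no cone.

In particular, each vertex has at most two neighbours on an induced hexagon. If no vertex has exactly one neighbour on any induced hexagon, Lemma 5 applies.

Otherwise, let v_0 be the only neighbour of z on an induced hexagon v_0…v_5. Let w be a cone over {z, v_3}. Applying (∗) to z v_0 v_1 v_2 v_3 gives w ≁ v_1, and similarly w ≁ v_5. These eight vertices therefore induce Θ_3.

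Consider the induced tree T = {v_1, v_5, v_0, z, w, v_3}. Its three leaves have no cone. Suppose that a vertex x outside an induced hexagon u_0…u_5 has two neighbours on it, say u_1 and u_5. Then {x, u_0, u_1, u_2, u_3, u_4} induces a copy of T whose leaves have the cone u_5, contrary to (I). So outside vertices have at most one neighbour on each induced hexagon.

Enlarge our Θ_3 to a maximal induced theta graph Θ with the same poles p, q. Any two vertices of Θ lie on an induced hexagon in Θ. Hence each outside vertex has at most one neighbour in Θ.

If an outside vertex x is adjacent to p, then x and a cone over {x, q} enlarge Θ, which is impossible. The same holds for q. If H ≠ Θ, we may therefore assume that an outside vertex x is adjacent to a_1. Fix p, a_1, a_2, a_3, b_2, b_3 and send b_1 to x. By (I), {x, b_2, b_3} has a cone. This cone has two neighbours in Θ, so it lies in Θ and must be q. But q ≁ x. Thus H = Θ. ∎

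## 4. The graphs in Theorem A are C-IH

This is clear for C-II graphs. For the others we use a simple observation. If F is r-colourable and every block of F′ has size r, then every bijection from a clique of F to a clique of F′ extends to a homomorphism F → F′. Indeed, one sends the colour classes to the vertices of a suitable block.

**Multiclaws.** Lockett found that these are even IH; we include a proof. Let φ: A → B be an isomorphism. The sets A ∩ U_i that are not cliques are exactly the nontrivial components of the complement of A. So φ maps each of them onto some B ∩ U_{σ(i)}, with σ injective. For these i, extend φ to a homomorphism U_i → U_{σ(i)}, one copy of K_k at a time.

Delete these U_i from G to obtain F, and delete the U_{σ(i)} from G to obtain F′. The rest of A is a clique of F that is mapped into F′. The observation completes the extension.

**The graphs H[K_s].** If A is a clique, use the observation. Otherwise A and B project to connected bipartite graphs on at least three vertices. Two vertices of A then lie over the same vertex of H exactly when they have the same closed neighbourhood in A, and likewise for B. So φ induces an isomorphism between the projections. Extend it to an endomorphism of H by Proposition 4. Lift this endomorphism using bijections between copies of K_s that agree with φ.

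**(n,s)-trees.** The vertices of a joint have the same closed neighbourhood. If x v y is an induced path in A, then J = N({x,y}) and J′ = N({φ(x),φ(y)}) are joints, v ∈ J, and φ(A ∩ J) = B ∩ J′. We can therefore extend φ to an isomorphism A ∪ J → B ∪ J′. By repeating this, we may assume that A meets at most one component of G − J for every joint J ⊄ A.

Choose a block Q_1 containing a maximal clique of A. List the blocks Q_1, Q_2, … in order of distance from Q_1 in the incidence tree. For i > 1, the block Q_i meets the union of its predecessors in one joint J.

We claim that J ⊆ A or A ∩ Q_i ⊆ J. Suppose that J ⊄ A. If A meets Q_1 − J, the claim holds because J separates Q_1 − J from Q_i − J. Otherwise J contains a maximal clique of the connected graph A, which forces A ⊆ J.

Now extend φ block by block. When we reach Q_i, the map is defined there either on A ∩ Q_i or on J. In both cases it is injective on that set and its image is a clique. Extend it to a bijection from Q_i onto a block. Every edge lies in a block, so the result is an endomorphism. ∎

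## 5. Completeness of Theorem A, and Corollary B

We prove both statements together by induction on the number of vertices.

### 5.1. Theorem A for a graph implies Corollary B for that graph

Multiclaws are IH, and C_5 and K_3□K_3 are II [G1].

Conversely, let G be finite and IH. Either all nonadjacent pairs have cones or none do. If none do, G is a disjoint union of cliques of equal size, which is a multiclaw. Otherwise G is connected of diameter 2, and Theorem A applies.

An (n,s)-tree of diameter 2 has only one joint. If H[K_s] has diameter 2 and H is bipartite, then H is complete bipartite. Both cases give multiclaws.

In Gardiner's list it remains to exclude three cases. In each, the following isomorphic induced subgraphs show that the graph is not IH.

| Graph | Has a cone | Has no cone |
|---|---|---|
| K_n□K_n, n ≥ 4 | (1,2), (1,3), (2,1), (3,1) | (1,1), (1,2), (2,3), (2,4) |
| Petersen | 12, 13, 23 | 12, 13, 14 |
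| Clebsch | ∅, 12, 13, 14 | ∅, 12, 13, 23 |

Here the Petersen graph consists of the 2-subsets of {1,…,5}, adjacent when disjoint. The Clebsch graph consists of the even subsets, adjacent when their symmetric difference has size 4.

### 5.2. The induction step

Let G be a finite connected C-IH graph that is not C-II. In particular, G is not complete. Let n be the size of its blocks. We may assume Corollary B for smaller graphs.

**Step 1: G is n-colourable.**

Let ρ: G → K be a retraction onto the core of G. Then K is connected and all its endomorphisms are automorphisms. Since G is not C-II, K ≠ G.

Choose an edge xy with x ∉ K and y ∈ K. Then x y ρ(x) is an induced path, and ρ identifies its ends. If K is not complete, it contains an induced path of length 2. Map this path onto x y ρ(x) and extend to an endomorphism f. The restriction of ρf to K is a noninjective endomorphism of K, a contradiction. So K = K_n.

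**Step 2: every neighbourhood N(v) is a multiclaw.**

As observed in [L], N(X) is IH for every nonempty set X. Indeed, an isomorphism between nonempty subsets of N(X), extended by the identity on X, has connected domain. Any endomorphism extending it maps N(X) into itself.

By induction, N(v) is a multiclaw, C_5 or K_3□K_3. If it is C_5, then n = 3 but N[v] is not 3-colourable, contrary to Step 1.

Suppose that N(v) ≅ K_3□K_3, and let x ∼ v. Inside N(x), the neighbourhood of v is 2K_2. Hence N(x) is either K_3□K_3 or the multiclaw K_1 ∗ 2K_2 with centre v.

In the second case, choose nonadjacent a, b ∈ N({v,x}). Extend (a,v,b) ↦ (a,x,b) to an endomorphism, which maps N(v) into N(x). Each row and column of N(v) contains exactly one vertex mapped to v. The other six vertices form a hexagon containing a and b. This hexagon maps into N(x) − v, in which a and b lie in different components. That is impossible.

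By connectivity, every neighbourhood in G is therefore K_3□K_3. Some induced path of length 3 has a cone, so all such paths do, and G has diameter 2.

For w ∉ N[v], the graph N({v,w}) is 2-regular and triangle-free, because two nonadjacent vertices of K_3□K_3 have exactly two common neighbours, and these are nonadjacent. It is also IH, so by induction it is C_4 or C_5. Since K_3□K_3 has no induced C_5, it is C_4.

There are 9·4 edges from N(v) to G − N[v], so |G| = 1 + 9 + 36/4 = 19. But a 9-regular graph has even order. This proves Step 2.

**Step 3: traces on blocks.**

Suppose that N(v) is not complete, and let k be its multiclaw parameter. For any induced path x v y, the graph N({x,v,y}) has clique number n−1−k. Any two such paths can be mapped to one another by endomorphisms, so k does not depend on v. Put s = n−k ≥ 1.

A *trace* on a block Q is a nonempty set N(z) ∩ Q with z ∉ Q. Suppose that v belongs to this trace, and write N(v) = K_m ∗ U_1 ∗ … ∗ U_l. Then z lies in some U_i, and the trace is Q − U_i. Consequently:

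> **(T)** Every trace has size s. Two intersecting traces on Q are equal or have union Q.

**Step 4: if n < 2s, then G is a multiclaw.**

Suppose that a b c d is an induced path, and choose a block containing b and c. The traces of a and d on this block intersect. Any common vertex is a cone over the path. This contradicts Step 2, since multiclaws have no induced path of length 3.

We now use Seinsche's theorem [S]: a finite connected graph with at least two vertices and no induced path of length 3 has disconnected complement. It follows that G is a join of at least two factors, each a single vertex or a disconnected graph.

A disconnected factor U equals N(G − U), so it is IH. It is therefore a disjoint union of equal cliques. Looking at N(v) for some v ∉ U shows that these cliques have size k. So G is a multiclaw.

From now on, assume n ≥ 2s. Call vertices *twins* if they have the same closed neighbourhood. Every block is a union of twin classes. By (T), traces on a block are equal or disjoint, so each trace is exactly one twin class. Call these classes *joints*. We obtain:

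> **(J)** Joints have size s, and they are exactly the nonempty intersections of two distinct blocks. If a vertex outside a block has neighbours in that block, these neighbours form one joint.

In particular, two adjacent non-twins lie in a unique block.

**Step 5: if n = 2s, then G is of type 4.**

Every block contains a joint. Its other s vertices either form a joint or have no neighbours outside the block. So all twin classes have size s, and G = H[K_s] for a connected graph H.

In a 2s-colouring of G, adjacent classes receive complementary sets of colours. Hence H is bipartite. Lifting isomorphisms from H to G shows that H satisfies (I). Now apply Proposition 4.

From now on, assume n > 2s. If the block–joint incidence graph is a tree, then G is an (n,s)-tree. We assume that it is not a tree and show that G is C-II, a contradiction.

**Step 6: every vertex outside a block has a neighbour in it, and every vertex lies in a joint.**

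A shortest cycle in the incidence graph contains at least four joints. Indeed, two blocks share at most one joint, and three pairwise adjacent joints lie in one block. Choosing one vertex from each joint on this cycle gives a hole, since a chord would give a shorter incidence cycle.

Let v_1…v_r be a shortest hole. Let Q_i be the block containing v_i and v_{i+1}. Since n > 2s, we can choose x ∈ Q_1 outside the joints of v_1 and v_2. By (J), x ≁ v_3, v_r. By the minimality of r, the only neighbours of x on the hole are v_1 and v_2.

Thus x v_2 … v_r is an induced path, and v_1 is a cone over {x, v_2, v_r}. By (I):

> (∗∗) For every induced path p_1…p_r, the vertex p_r has a neighbour in the block containing p_1 and p_2.

Suppose that r ≥ 5. In the same way, choose y ∈ Q_{r−1} whose only neighbours on the hole are v_{r−1} and v_r. Then y ∉ Q_1. If y had a neighbour w ∈ Q_1, then w would not be a twin of v_1. By (J), w v_1 v_r y would be a hole of length 4. So y has no neighbour in Q_1, and the induced path x v_2 … v_{r−1} y contradicts (∗∗). Hence r = 4.

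Suppose that a vertex z is at distance 2 from a block Q. Then there is an induced path p_1 p_2 y z with p_1, p_2 ∈ Q, again contradicting (∗∗). This proves the first assertion. In particular, G has diameter 2.

Finally, suppose that a vertex u lies in only one block Q. By the first assertion, every other block contains a neighbour of u and so meets Q. Choose v_i ∉ Q. The distinct blocks Q_{i−1} and Q_i then both contain v_i and its trace on Q, contrary to (J). So every vertex lies in at least two blocks, and hence in a joint.

**Step 7: every endomorphism f is an automorphism or has a clique as its image.**

Godsil and Royle [GR] proved this property for point graphs of thick generalised quadrangles. We give a direct proof in our setting, which also allows twins and grids. Note that f maps each block bijectively onto a block.

Call a vertex *flat* if all blocks containing it have the same image. Suppose that distinct intersecting blocks L and M have the same image R. We claim that every x ∈ L − M is flat.

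Let J be the joint of x, and choose x′ ∈ M with f(x′) = f(x). Suppose that a block Q containing x has f(Q) ≠ R. Then f(Q) ∩ R = f(J).

For z ∈ Q − J we have f(z) ∉ R, so z ∉ M. The trace of z on M exists by Step 6. It maps onto the trace of f(z) on R, which is f(J). Since f is injective on M, it follows that z ∼ x′. Thus x′ has at least n−s > s neighbours in Q, and so x′ ∈ Q. This contradicts the injectivity of f on Q and proves the claim.

Every vertex lies in at least two blocks, and twins lie in the same blocks. So the claim implies that all neighbours of a flat vertex are flat. If such L and M exist, then f(G) is therefore a single block.

Otherwise, distinct intersecting blocks have distinct images. Suppose that f(x) = f(y) with x ≠ y. Then x ≁ y, and they have a common neighbour p. Take blocks containing {p,x} and {p,y}. Their images share the image of the joint of p and the further vertex f(x), contrary to (J). So f is injective. Since G is finite, f is an automorphism.

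**Step 8: G is C-II.**

By Step 7, every isomorphism between connected noncomplete induced subgraphs extends to an automorphism.

Suppose that s ≥ 2. A block Q contains three joints J_1, J_2, J_3. Choose y ∈ J_1, a neighbour z ∉ Q of y, distinct x, x′ ∈ J_2, and x″ ∈ J_3. The isomorphism (z,y,x,x′) ↦ (z,y,x,x″) sends twins to non-twins, so it cannot extend to an automorphism. Hence s = 1.

Now let φ: A → B be a bijection between cliques. After enlarging them, we may assume that A and B are blocks. Choose a ∈ A, a neighbour z ∉ A of a, and a neighbour z′ ∉ B of φ(a). Since s = 1, adding z ↦ z′ gives an isomorphism between connected noncomplete subgraphs. So φ extends to an automorphism.

Thus G is C-II. This contradiction completes the proofs of Theorem A and Corollary B. ∎

## 6. Proof of Theorem C

### 6.1. The listed graphs have the stated properties

The next lemma is implicit in an algorithm in [L]. We give a short proof.

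**Lemma 6.** Let A be a finite connected bipartite graph with sides Z and W, where |W| ≥ k ≥ 3. If W has no cone in A, then A contains an induced PCM(k) graph.

*Proof.* Pass to a minimal induced subgraph satisfying the hypotheses. Then every vertex of Z is a cut vertex, so W contains two non-cut vertices w_1 and w_2.

If |W| > k, minimality gives a cone z_i over W − w_i for i = 1, 2. The vertices z_1, z_2, together with any k-subset of W containing w_1 and w_2, induce a PCM(k) graph.

If |W| = k, we verify Hall's condition for matching Z to non-neighbours in W. It holds for singletons. Let Z′ ⊆ Z have at least two elements. Choose w_0 ∈ W, taking a cone over Z′ if there is one. For each z ∈ Z′, choose a neighbour c(z) that z separates from w_0. Every shortest path from c(z) to w_0 has z as its second vertex, so c is injective.

Each c(z) has a non-neighbour in Z′. This is clear if Z′ has no cone. Otherwise any z′ ∈ Z′ − z will do, since a path c(z) z′ w_0 would avoid z. So Hall's condition holds. ∎

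Types (a) and (b) are C-HH by Lemma 3. For types (c)–(e), we use Lemma 1 and write S = N(v) ∩ A.

**Type (c).** By Lemma 3, we need only consider maps from a PCM(k)-free component to Cr_k. If φ(S) has no cone, it is a whole side of the crown. The side of A containing S then has at least k vertices and no cone in A. This contradicts Lemma 6.

**Type (d).** The graph is DH, because a detour and a cone over its ends contain a hole or an induced diamond. By Lemma 2 we may assume that S is connected. As there is no induced diamond, S is a clique, and |S| < n. Hence φ(S) has a cone.

**Type (e).** Again we may assume that S is connected, and that |S| ≥ 2. It has no induced path of length 3, so by Seinsche's theorem it is a biclique X ∪ Y. Then φ(S) is a biclique, which settles the first alternative. In the second alternative, S has no induced 4-cycle, so X or Y is a clique. Thus S ⊆ N[x] for some x ∈ S. Then φ(S) ⊆ N[φ(x)], and richness applies.

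**Type (f).** These graphs are C-MH by Lemma 3. In Θ_m with m ≥ 3, fix p, a_1, a_2, a_3, b_1, b_2 and send b_3 to p. This homomorphism cannot be extended to q, so the graph is not C-HH.

**Types (g) and (h).** Injective homomorphisms from a connected subgraph of C_n to C_n extend to isomorphisms. Maps from the DH components extend by Lemma 3.

It remains to consider a path of length j ≤ n−2 in C_n, mapped injectively into a bipartite component in (h). The images of its ends are at distance at most n−j, and this distance has the parity of n−j. They are therefore joined by a walk of length exactly n−j, which gives the extension. So these graphs are C-MH.

They are not C-HH. The ends of an induced path of length n−2 in C_n have a cone. A homomorphism from this path to C_n can send the ends to adjacent vertices if n is odd, and to vertices at distance 4 if n ≥ 8 is even. Neither pair has a cone.

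### 6.2. Necessity

Let G be C-MH with no isolated vertices. It suffices to show that G has one of the types (a)–(h), or is exceptional and C-HH.

#### Case 1: G is bipartite

Each component is listed in Proposition 4. We first exclude proper blow-ups of an even cycle v_0…v_{n−1}.

For n ≥ 8, let x be a second copy of v_1. By (M), the ends of every path of length n−2 have a cone. This fails for x v_0 v_1 … v_{n−3}.

For n = 6, let x be a second copy of v_0. The injective homomorphism

(x, v_0, v_5, v_4, v_3, v_2) ↦ (v_4, v_0, v_5, x, v_1, v_2)

sends {x, v_0, v_2}, which has a cone, to {v_4, v_0, v_2}, which has none.

So every component is DH, full, a crown, a theta graph, or an even cycle. If all are DH, we have (a). A full graph, crown or theta graph that is not DH has a detour of length 4, because its diameter is at most 3.

Suppose that some component is C_n with n ≥ 8. By (M), G has no detour of length 4. So every non-DH component is a cycle of length at least 8. Applying (M) to paths of length n′−2, where n′ is the least of these lengths, shows that they all have length n. Any path of length j ≤ n−2 in G is an injective image of an induced path in C_n. Extending this map gives the distance condition in (h).

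Otherwise, assuming that (a) fails, G has a detour of length 4. All components then have diameter at most 3. The crown construction in Section 3 shows that a non-full component contains an induced hexagon. It is therefore not DH, and so it is a crown or a theta graph.

If all components are full, we have (b). If not, G contains an induced Cr_k whose sides have no cones, with k = 3 for a theta component. The value of k is the same for all non-full components, because a larger crown contains a copy of Cr_k whose sides both have cones.

Every PCM(k) graph maps injectively into Cr_k, with W mapped onto a side. So the full components are PCM(k)-free by (M). This gives (c), unless some component is Θ_m with m ≥ 3. In that case k = 3. An induced path of length 4 is a PCM(3) graph, so the full components are DH. This is (f).

#### Case 2: G is triangle-free but not bipartite

Let C = v_0…v_{n−1} be a shortest odd cycle, so n ≥ 5. Suppose that x ∉ C has a neighbour on C. By minimality, we may label C so that N(x) ∩ C is {v_0} or {v_0, v_2}. By (M), the ends of the path x v_0 v_1 … v_{n−3} have a cone y.

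If x ∼ v_2, then x v_2 … v_{n−3} y x is a closed walk of odd length n−2. Otherwise x v_0 v_{n−1} v_{n−2} v_{n−3} is a detour. By (M), {v_0, v_4} then has a cone, which again gives a closed walk of length n−2. Both contradict minimality.

So C is a component. Every other component receives a homomorphism from C, by extending a one-vertex map. It therefore also contains a shortest odd cycle of G, and the same argument applies. This is (g).

#### Case 3: G has a triangle but no induced diamond

All blocks have the same size, which is at least 3. Suppose that v_1…v_r is a shortest hole, and choose a cone x over {v_1, v_2}. Since there is no induced diamond, x ≁ v_3, v_r. By minimality, x has no further neighbours on the hole.

Send x to v_1 and fix v_2,…,v_r. By (M), {v_1, v_2, v_r} has a cone, which gives an induced diamond. So there is no hole, and we have (d).

#### Case 4: G has an induced diamond

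*G is rich.* By (M), every path of length 2 has a cone. Hence every N(v) is connected.

Let S be a finite proper subset of N(v). Choose w ∈ N(v) − S and a finite connected set A ⊆ N(v) containing S ∪ {w}. Send w to v and fix the rest of A. By (M), S ∪ {v} has a cone.

If v has infinite degree, it follows that every finite subset of N[v] has a cone and that v lies in an infinite clique. If v has finite degree, taking S = N(v) − w for each neighbour w shows that N[v] is a finite block. A vertex of degree 3 in the diamond must be of the first kind. So all blocks are infinite, and every vertex is of the first kind.

In a rich graph, every finite subset of N[v] has infinitely many cones: adjoin v, and then repeatedly adjoin a cone. An analogous property of infinite connected HH graphs appears in [CN, RS].

*G is C-HH.* Call a map *weak* if it sends adjacent vertices to adjacent or equal vertices. We prove that (M) holds for all weak maps φ: A → G, by induction on |A| − |φ(A)|. An injective weak map is a homomorphism, so the base case is (M).

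Otherwise choose a ≠ b with φ(a) = φ(b), labelled so that a ∈ S implies b ∈ S. The set φ(N[a] ∩ A) lies in N[φ(a)], so it has a cone c ∉ φ(A). Redefine the image of a to be c. The new map φ′ is weak, has a larger image, and satisfies φ′(S) ⊇ φ(S). Induction applies. By Lemma 1, G is C-HH.

Suppose that G has a detour. A weak map can send it onto any path of length 3, with ends going to ends. So every component has diameter at most 2, and G is exceptional.

*If G is DH, it has type (e).* Suppose that a biclique X ∪ Y has no cone. Take a minimal subset T of it with no cone. Then T meets both X and Y. By richness, each t ∈ T has a non-neighbour in T − t. Choose a cone c_t over T − t. Then c_t ∉ T and c_t ≁ t.

Let a, a′ ∈ T be distinct and nonadjacent, say both in X, and choose b ∈ T ∩ Y. Then c_a ≁ c_{a′}, since otherwise a c_{a′} c_a a′ is an induced path inside N(b), and hence a detour. If a had another non-neighbour a″ ∈ T − {a,a′}, then a c_{a′} a″ c_a would be an induced path inside N(b). Thus T is a join of at least two nonadjacent pairs.

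Let {a,a′} and {b,b′} be two of these pairs. If there is a third pair, then

A = (T − {b,b′}) ∪ {c_a, c_{a′}}

is connected and has the cone b. Send c_a to b, send c_{a′} to b′, and fix the other vertices. This is an injective homomorphism from A onto T, contrary to (M).

So T is an induced 4-cycle with no cone. By (M), no induced 4-cycle has a cone. This is (e), and Theorem C is proved. ∎
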